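\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\So}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
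\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{The optimal error term for ADE families of curves having squarefree discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We count the curves of height less than $X$ with squarefree discriminant in the family attached to any ADE diagram of rank at least two, over any number field $F$. The error term is smaller than the main term by a factor $X^{2/[F:\Q]-\eps}$. Over $\Q$, the exponent is best possible. The proof combines Oller's construction of orbits with a determinant method for ramified covers and a sharp analysis of the cusp.
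\end{abstract}
\tableofcontents

\section{Introduction}

The purpose of this paper is to find the size of the error term in the count of ADE curves with squarefree discriminant. The density of these curves was determined by Bhargava, Shankar and Wang \cite{BSW1} in type $A$ over $\Q$. Oller treated all types, first over $\Q$ \cite{Oller1} and then over number fields \cite{Oller2}.

Let $\cD$ be a Dynkin diagram of type $A$, $D$ or $E$, with rank $r\geq2$ and Coxeter number $h$, and let $F$ be a number field of degree $n$. Thorne \cite{Thorne} attaches to $\cD$ a representation $V$ and a family of plane curves $C\to B$, listed in \cite[Table 2]{Oller2}. The base $B$ is an affine space with coordinates $b_1,\dots,b_r$ of weights $2=d_1\leq\dots\leq d_r=h$, and $D:=\dim V=\sum d_i$. We let $\Delta\in\Z[B]$ be the discriminant, scaled to be primitive. The group $\G_m$ acts on $B$ with weights $d_i$, and the height of $b\in B(F)$ is
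\[
\Ht(b)=NI_b\prod_{w\mid\infty}\max_i|b_i|_w^{1/d_i},\qquad I_b=\{a\in F\mid a^{d_i}b_i\in\oO_F\text{ for all }i\}.
\]
By \cite{Deng}, the number of points of $\G_m(F)\backslash B(F)$ with height less than $X$ is asymptotic to $C_BX^D$, for a constant $C_B>0$.

An element of $B(\oO_\pp)$ is \emph{minimal} if $\ord_\pp b_i<d_i$ for some $i$. We call $\Delta(b)$ \emph{squarefree} if, for every $\pp$, the minimal representatives of $b$ at $\pp$ have discriminant not divisible by $\pp^2$. As in \cite[\S6.3]{Oller2}, $\rho(\cD_\pp)$ denotes the proportion of minimal elements with this property. None of these proportions is zero \cite[\S1]{Oller2}. The main theorem of \cite{Oller2} says that the density of squarefree discriminants is $\prod_\pp\rho(\cD_\pp)$. We prove the following.

\begin{theorem}\label{theo:main}
For every $\eps>0$,
\[
\#\{b\in\G_m(F)\backslash B(F)\mid\Delta(b)\text{ is squarefree},\ \Ht(b)<X\}=C_B\prod_\pp\rho(\cD_\pp)\,X^D+O_\eps(X^{D-2/n+\eps}).
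\]
If $F=\Q$, the error term is not $o(X^{D-2})$.
\end{theorem}

The sieve in \cite{Oller2} saves an unspecified power of $X$. Explicit savings were known in type $A$ over $\Q$. For monic polynomials, \cite{BSW1} saves $X^{1/5-\eps}$, and \cite{BSW2} saves $X^{1-2^{-2g}-\eps}$ with $g=\lfloor r/2\rfloor$. In type $A_2$, where $D=5$, Baier and Browning \cite{BB} obtained the error $O(X^{7/2+\eps})$, and Baier \cite{Baier} lowered this slightly for a smoothed count under the generalised Riemann hypothesis. Our error in that case is $O(X^{3+\eps})$.

Rank one has to be excluded. There one counts squarefree integers up to $X^2$, and the error is not $o(X^{1/2})$ \cite{EL}. For $F\neq\Q$ we do not claim that $2/n$ is optimal. It is the exponent that Davenport's lemma gives before any sieving, and for $r\geq3$ it becomes $2$ if the cutoff is smooth (Remark \ref{obs:smooth}).

Theorem \ref{theo:main} rests on a tail estimate. We say that $x\in F$ has \emph{size at most $Q$} if $|\iota(x)|\leq Q^{1/n}$ for all embeddings $\iota\colon F\to\C$. Let $B_X$ be the set of $b\in B(\oO_F)$ such that each $b_i$ has size at most $X^{d_i}$. Put $\delta=2$ if $r\geq3$, and $\delta=1$ if $r=2$.

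\begin{theorem}\label{theo:tail}
For all $M\geq1$,
\[
\sum_{\substack{I\text{ squarefree}\\NI>M}}\#\{b\in B_X\mid\Delta(b)\neq0,\ I^2\mid\Delta(b)\}\ll_\eps\frac{X^{D+\eps}}{M}+X^{D-\delta+\eps}.
\]
\end{theorem}

The corresponding bound in \cite[\S6.2]{Oller2} has $\sqrt M$ in place of $M$ and an unspecified $\delta$. Following \cite{BSW1}, we say that $\pp^2$ \emph{weakly divides} $\Delta(b)$ if it divides $\Delta(b)$ and $b\bmod\pp$ is a smooth point of $\Delta=0$. For squarefree $I$, we say that $I^2$ does so if $\pp^2$ does for all $\pp\mid I$. This is the difficult case. As in \cite{BSW1,Oller2}, we lift such $b$ to reducible integral orbits in $V$, and the new work lies in counting these orbits.

Away from the cusp, the reducible vectors form a thin set. Sieving, or applying Hilbert irreducibility in one variable, saves less than $X$. In Section \ref{section:Prelim} we show that a point where a cover ramifies in $s$ independent directions yields a saving of $X^{s/2}$, and for $r\geq5$ we find such a point with $s=4$. Section \ref{section:construct} recalls the lifting and places the orbits in boxes. In Section \ref{section:cusp} we show that every part of the cusp either saves $X^2$ or only sees ideals of norm $O(X^2)$. This replaces the partly computer-assisted analysis of \cite{Laga} used in \cite{Oller2}. Section \ref{section:Counting} combines these results and treats the types $A_2,A_3,A_4,D_4$ by counting number fields. The main theorems are proved in Section \ref{section:final}, except for type $A_2$ over $\Q$, which is in Appendix \ref{app}.

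\subsection{Notation}
Implied constants may depend on $\cD$, $F$ and $\eps$, and $\eps$ may change from line to line. We write $x_+=\max(x,0)$, and $x\sim M$ for $M\leq x<2M$. There are $\asymp Q$ integers of $F$ of size at most $Q\geq1$, and a nonzero integer has size at least $1$. The positive integer $N_0$ depends only on $\cD$ and $F$, and will be enlarged finitely many times.

\section{Preliminaries}\label{section:Prelim}

\subsection{Vinberg representations}

Let $H$ be the split adjoint group of type $\cD$ over $\Q$, with Weyl group $W$. Let $\theta$ be the involution of \cite[\S2.1]{Oller2}, so that $\hh=\Gg\oplus V$. Unlike that paper, we let $G$ be the fixed group of $\theta$ in the \emph{simply connected} cover of $H$. It is connected, split and semisimple. Up to isogeny, $(G,V)$ is $(\So_h,\Sym^2_0)$ in type $A_{h-1}$ and $(\So_r\times\So_r,r\boxtimes r)$ in type $D_r$. In types $E_6,E_7,E_8$ it is $(\mathrm{Sp}_8,\wedge_0^4)$, $(\SL_8,\wedge^4)$, $(\mathrm{Spin}_{16},\text{half spin})$.

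Fix a split maximal torus $T\subset G$. The letters $\gamma$ and $a$ will run through the weights of $T$ in $\Gg$ and $V$ respectively, with multiplicity. Both families are stable under negation. For $y\in X_*(T)\otimes\R$, we write $V_{\leq s}$ for the sum of the weight spaces with $a(y)\leq s$, and similarly $V_{>s}$, $\Gg_{>s}$ and so on. Normalise the invariant form so that the roots of $H$ have squared length $2$. From the list above,
\begin{equation}\label{eq:killing}
\sum_\gamma\gamma(y)^2=(h-2)|y|^2,\qquad\sum_aa(y)^2=(h+2)|y|^2,
\end{equation}
and the highest weight space of $V$ is a $\theta$-stable root space of $H$.

Let $\pi\colon V\to B$ be the quotient map and $b\mapsto\kappa_b$ the Kostant section. For a field $L\supset\Q$, we call $v\in V(L)$ \emph{reducible} if $v\in H^\theta(L)\kappa_{\pi(v)}$. An $\mathfrak{sl}_2$-triple is \emph{normal} if its nilpotent elements lie in $V$ and its neutral element in $\Gg$. We use the following facts from \cite{KR} and \cite[\S\S2--3]{Thorne}.

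\begin{theorem}\label{theo:basics}
\begin{enumerate}
\item An element $v\in V$ is regular semisimple if and only if $\Delta(v)\neq0$. It then has a positive weight for every nontrivial cocharacter of $G$, so it lies in no proper $\theta$-stable parabolic subalgebra.
\item Over $\Delta\neq0$, the geometric fibres of $\pi$ are single $G$-orbits. The stabiliser of $v$ in $G$, respectively $H^\theta$, is the $2$-torsion of the maximal torus that centralises $v$ in the simply connected, respectively adjoint, group.
\item The complement of the regular locus $V^{reg}$ has codimension at least $2$, and $\pi$ is smooth on $V^{reg}$. The action map $H^\theta\times B\to V^{reg}$, $(g,b)\mapsto g\kappa_b$, is \'etale and surjective.
\item If $(e,2y,f)$ is a normal triple over $L$ with $e$ regular, then every element of $e+V_{\leq0}(L)$ is reducible.
\end{enumerate}
\end{theorem}

\subsection{The discriminant}

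Write $b=(b',b_r)$. The polynomial $\Delta$ is irreducible of weight $rh$, and it has degree $r$ in $b_r$ with constant leading coefficient. Since all $d_i\geq2$,
\begin{equation}\label{eq:hyper}
\#\{b\in B_X\mid R(b)=0\}\ll_RX^{D-2}\qquad\text{for every nonzero polynomial }R.
\end{equation}

\begin{lemma}\label{lemma:transverse}
In characteristic zero, and modulo all primes not dividing $N_0$, we have $\partial\Delta/\partial b_r\neq0$ at every smooth point of $\Delta=0$.
\end{lemma}
\begin{proof}
Let $f(x,y,b)=0$ be the equation of $C$, in which $b_r$ is the constant term. The critical locus $f=f_x=f_y=0$ is irreducible and maps onto $\Delta=0$. The form $\sum(\partial f/\partial b_i)\,db_i$ vanishes on it, so this form is proportional to $d\Delta$ there. Hence $\partial\Delta/\partial b_i=\pm(\partial f/\partial b_i)(\partial\Delta/\partial b_r)$ on the critical locus. This proves the claim in characteristic zero, and it spreads out.
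\end{proof}

\subsection{Rational points on ramified covers}

Let $\phi\colon Y\to\A^m$ be a finite surjective morphism over $\Q$, with $Y$ geometrically integral.

\begin{defi}
A smooth point $x\in Y(\C)$ is an \emph{$s$-fold} if $\ker d\phi_x$ has dimension $s$ and the quadratic map $\ker d\phi_x\to\operatorname{coker}d\phi_x$ given by the second derivative vanishes only at $0$.
\end{defi}

This notion does not depend on analytic coordinates, and the product of an $s$-fold and an $s'$-fold is an $(s+s')$-fold. The next result uses the $p$-adic determinant method of Heath-Brown \cite{HB}, which goes back to Bombieri and Pila \cite{BP}. See \cite{BCSSV} for its application to thin sets, and \cite{Liu,MR} for the role of local positivity in related questions.

\begin{prop}\label{prop:det}
Let $x$ be an $s$-fold, and let $U\subset\A^m$ be a rational subspace complementary to the image of $d\phi_x$. Given $\eps,C>0$, there is a nonzero polynomial $R$ with the following property. Let $1\leq Q\leq X^C$, and let $S\subset N_0^{-1}\oO_F^m\cap\phi(Y(F))$ be a set of points of size at most $X^C$ at which $R\neq0$. If all differences of points of $S$ lie in $U$ and have size at most $Q$, then $\#S\ll Q^{s/2}X^\eps$.
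\end{prop}
\begin{proof}
Take linear coordinates $(t,w)\in\A^s\times\A^{m-s}$ with $U=\{w=0\}$. The map $w\circ\phi$ is smooth at $x$. Let $z_1,\dots,z_s$ be local parameters at $x$ on its fibre. On this fibre $t_i-t_i(x)=q_i(z)+O(z^3)$, where the quadrics $q_i$ have no common nontrivial zero. Thus $\C[z]$ is a finite $\C[q]$-module.

Choose generators $\omega_1=1,\omega_2,\dots$ of $\Q[Y]$ over $\Q[t,w]$, finite in number. We take enough of them that the lowest order terms at $x$ of their complex linear combinations generate this module. Let $A_k$ be the $\Q[w]$-span of the $t^\mu\omega_i$ with $|\mu|\leq k$. Then $A_k$ spans the $2k$-jets along the fibre at $x$, and $A_kA_l\subset A_{k+l+c}$ for a constant $c$. Fix $k\geq c/\eps$ and put $k'=k+c$.

Spanning jets is an open condition, and $Y$ is irreducible. So there is $R\neq0$ such that, at every point above $R\neq0$, the map $\phi$ is \'etale and $A_k$ spans the $2k$-jets along the fibre of $w$. All of this spreads out to a model over $\Z[1/N_1]$ for some $N_1$.

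Put $P=X^\eps Q^{k'/2k}$, with $X$ large. For $v\in S$ the norm of $R(v)$ is $X^{O(1)}$. Hence we can fix $O(1)$ primes of norm $\sim P$ such that each $R(v)$ is a unit at one of them. For such a prime $\pp$, lift the corresponding points of $S$ to $Y(F)$. The lifts are $\pp$-integral and fall into $O(P^s)$ classes modulo $\pp$. It is enough to show that the number $L$ of points $x_1,\dots,x_L$ in one class is $O(1)$.

Let $u=t-t(x_1)$, and let $h_j$ be the rank of the family of vectors of values at $x_1,\dots,x_L$ of the functions $u^\mu\omega_i$ with $|\mu|\leq jk'$. Then $h_j=O_j(1)$, and $h_j=L$ for large $j$. Put $\Sigma=\sum_{j\geq1}(L-h_j)$. Choosing these functions greedily by degree, we get $L$ of them with $\sum|\mu|\leq k'(L+\Sigma)$ and with nonzero determinant of values $d$. The values of the $\omega_i$ have bounded denominators and size $X^{O(1)}$, and $L\leq X^{O(1)}$. So the numerator of $d$ has norm at most $(C_1Q)^{k'\Sigma}X^{C_2L}$, for constants $C_1,C_2$.

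On the residue disc, functions expand as power series in $u$ over $\oO_\pp$. Each monomial of degree at most $2k$ is the lowest order term of an $\oO_\pp$-combination of the $u^\mu\omega_i$ with $|\mu|\leq k$. Multiplying, each monomial of degree at most $2kj$ is the lowest order term of a combination with $|\mu|\leq jk'$. So every function agrees with such a combination up to terms of degree greater than $2kj$. Since $u(x_i)\equiv0\pmod\pp$, at most $h_j$ elementary divisors of our matrix have valuation less than $2kj$. Thus $\ord_\pp d\geq2k\Sigma$.

We conclude that $P^{2k\Sigma}\leq(C_1Q)^{k'\Sigma}X^{C_2L}$, so $\Sigma\leq C_3L$ for a constant $C_3$. As $j(L-h_j)\leq\Sigma$, taking $j=\lceil2C_3\rceil$ gives $L\leq2h_j=O(1)$.
\end{proof}

We call $b\in B(F)$ \emph{generic} if $\Delta(b)\neq0$ and its fibre in the $W$-cover $\mathfrak t\to B$ has Galois group $W$. Here $\mathfrak t$ is a split Cartan subalgebra of $\hh$.

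\begin{cor}\label{cor:generic}
All but $O(X^{D-\delta+\eps})$ elements of $B_X$ are generic. If $b$ is generic, then $\kappa_b$ has trivial stabiliser in $H^\theta(F)$.
\end{cor}
\begin{proof}
A proper subgroup $W'\subset W$ misses some reflection. A general point of its hyperplane gives a $1$-fold of $\mathfrak t/W'\to B$. By Lemma \ref{lemma:transverse}, we can apply Proposition \ref{prop:det} with $U$ the $b_r$-axis. With \eqref{eq:hyper}, this bounds the number of non-generic $b$ by $X^{D-h/2+\eps}+X^{D-2}$, and $h\geq2\delta$.

Let $\Lambda$ be the coweight lattice. Since $r\geq2$, no coroot lies in $2\Lambda$. So a reflection $s_\alpha$ fixes $\lambda\in\Lambda/2\Lambda$ if and only if $\alpha(\lambda)$ is even. Hence $(\Lambda/2\Lambda)^W=0$, and Theorem \ref{theo:basics}(2) gives the second claim.
\end{proof}

The morphism $G\times B\to V$, $(g,b)\mapsto g\kappa_b$, is finite \'etale of degree $2^r$ over $\Delta\neq0$. Let $Y\to V$ be the normalisation of $V$ in $G\times B$.

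\begin{lemma}\label{lemma:fold}
If $r\geq5$, then $Y\to V$ has a $4$-fold.
\end{lemma}
\begin{proof}
We work over $\C$ and begin with two small types. In type $A_1$ we have $G=\So_2$, and the morphism is $(t,b)\mapsto(t^2,b/t^2)$. The normalisation is $(t,w)\mapsto(t^2,w)$, which has a $1$-fold over the origin.

In type $A_3$ we have $G=\So_4$, and $V$ is the space of forms of bidegree $(2,2)$. We write these as $v(x)=v_0+v_1x+v_2x^2$, where the $v_i$ are binary quadratic forms. The value $v(x)$ is the restriction of $v$ to the isotropic plane indexed by $x\in\mathbb P^1$. Consider the variety of triples $(v,x,\ell)$, with $\ell$ a linear form on this plane such that $v(x)=\ell^2$. It is smooth, irreducible and of degree $8$ over $V$. On one isotropic plane, the restriction of $\kappa_b$ is a nonzero square independent of $b$. So $G\times B$ maps to this variety over $V$, and the map is birational because the degrees agree. In the coordinates $(x,\ell,v_1,v_2)$, the projection to $V$ is given by
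\[
v_0=\ell^2-v_1x-v_2x^2.
\]
Take $x=\ell=v_1=0$ and $v_2$ nondegenerate. The quadratic map $(x,\ell)\mapsto\ell^2-v_2x^2$ vanishes only at $0$. The projection is therefore quasi-finite there, and by Zariski's main theorem we obtain $3$-folds of $Y$, over points arbitrarily close to $0$.

If $r\geq5$, then $\cD$ contains $A_3\times A_1$. Choose $s$ in a Cartan subspace of $V$ whose centraliser $\mathfrak l$ has this type. Its derived group in the simply connected cover is $\SL_4\times\SL_2$, with $\theta$-fixed subgroup $G_{\mathfrak l}=\So_4\times\So_2\subset G$. Let $\kappa'\colon B_{\mathfrak l}\to V\cap\mathfrak l$ be a Kostant section for $\mathfrak l$. The element $s+\kappa'_0$ is regular, so after conjugating by $H^\theta$ we may assume that it lies in the Kostant section of $V$. By \'etaleness, for small $c\in B_{\mathfrak l}$ we can write $s+\kappa'_c=g(c)\kappa_{b(c)}$ with $g(c)\in G$ holomorphic in $c$.

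Put $\mathfrak m=\Gg\cap\mathfrak l^\perp$. The map $(\xi,u)\mapsto\exp(\xi)(s+u)$ identifies a neighbourhood of $0$ in $\mathfrak m\times(V\cap\mathfrak l)$ with a neighbourhood of $s$ in $V$. Over the regular semisimple part of this neighbourhood,
\[
(\xi,g,c)\mapsto(\exp(\xi)\,g\,g(c),\,b(c))
\]
embeds the covering $\mathfrak m\times G_{\mathfrak l}\times B_{\mathfrak l}$ as a union of components of $G\times B$. Passing to normalisations, $Y\to V$ contains as an open piece the product of the covers of types $A_3$ and $A_1$, near their origins, with an identity map. This gives a $4$-fold.
\end{proof}

\section{Constructing orbits}\label{section:construct}

Our starting point is the following result of Oller.

\begin{lemma}[{\cite[Lemma 3.3(2)]{Oller2}}]\label{lemma:lift}
Let $\pp\nmid N_0$, and suppose that $\pp^2$ weakly divides $\Delta(b)$. There is $g_\pp\in G(F_\pp)$ with $g_\pp\kappa_b\in V(\oO_\pp)$ whose image in $H$ is not $\pp$-integral.
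\end{lemma}

The element constructed there is the image of $\operatorname{diag}(\varpi,\varpi^{-1})$, with $\varpi$ a uniformiser, under a $\theta$-equivariant homomorphism from $\SL_2$. It therefore lifts to our group $G$.

Let $X_1$ be a sufficiently large constant multiple of $X$. Define $\cB_y$ to be the set of $v\in N_0^{-1}V(\oO_F)$ such that each coordinate $N_0v_a$ has size less than $X_1^{1-a(y)}$. Then
\begin{equation}\label{eq:box}
\cB_y\subset V_{\leq1},\qquad\#\cB_y\ll X^{D+\sum_a(a(y)-1)_+},
\end{equation}
for bounded $y$. We call $y$ \emph{feasible} if $V_{\leq1}$ contains a regular semisimple element. The feasible $y$ form a bounded set, by Theorem \ref{theo:basics}(1).

\begin{prop}\label{prop:orbits}
There is a set of $O(\log^rX)$ feasible $y$ with the following property. Let $b\in B_X$, and suppose that $I^2$ weakly divides $\Delta(b)\neq0$, with $I$ squarefree and prime to $N_0$. Then, for some $y$ in the set, $\cB_y$ contains $\gg X^{\sum_\gamma\gamma(y)_+}$ vectors $g\kappa_b$ such that $g\in G(F)$ has non-integral image in $H$ at every $\pp\mid I$.
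\end{prop}
\begin{proof}
Let $\check\rho$ be the cocharacter for which $\check\rho(\lambda)\kappa_{\lambda\cdot b}=\lambda\kappa_b$. Define $\mathbf g\in G(\A_F)$ to be $g_\pp$ at $\pp\mid I$, to be $\check\rho(X^{1/n})$ at the infinite places, and to be $1$ elsewhere. Then $\mathbf g\kappa_b$ lies in a fixed compact subset of $V(\A_F)$, dilated by $X^{1/n}$ at infinity.

By reduction theory \cite{Springer}, there is a compact set $\Omega$ such that $G(\A_F)=G(F)A^+\Omega$. Here $A^+$ consists of the elements $t=X_1^{-y/n}\in T(\R)$ with $y$ dominant, embedded diagonally at infinity. Enlarging $\Omega$, we may require $y\log X_1$ to lie in a fixed lattice. Applying this to $\mathbf g^{-1}$ gives $g=t\omega\mathbf g\in G(F)$ with $\omega\in\Omega$. We may assume that $\Omega$ is integral away from $N_0$. Then $g\kappa_b\in\cB_y$, so $y$ is feasible, and $g$ has non-integral image at each $\pp\mid I$.

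The same holds for $\nu g$, where $\nu$ is a product of negative root elements $u_{-\gamma}(x_\gamma)$ with $x_\gamma\in\oO_F$ of size at most $X_1^{\gamma(y)}$, because $t^{-1}\nu t$ is bounded. The vectors $\nu g\kappa_b$ are distinct, since a finite stabiliser contains no nontrivial unipotent element.
\end{proof}

\section{Cutting off the cusp}\label{section:cusp}

\subsection{Reductions}

By \eqref{eq:box} and Proposition \ref{prop:orbits}, a given $y$ accounts for $O(X^{D-\sigma})$ values of $b$, where
\[
\sigma=\sigma(y)=\sum_\gamma\gamma(y)_+-\sum_a(a(y)-1)_+=\int_0^\infty c(s)\,ds,\qquad c(s)=\dim\Gg_{>s}-\dim V_{>s+1}.
\]
Put $\tau=\max_aa(y)$. Choose a $\theta$-stable system of positive roots of $H$ for which $y$ is dominant.

\begin{lemma}\label{lemma:sigma}
\begin{enumerate}
\item If $\tau\leq1$, then $\sigma\geq(h-2)\tau/2$.
\item If $y$ is feasible, then $c(s)\geq0$ for $s\geq0$, and every simple root of $H$ takes a value in $[0,1]$ on $y$.
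\item If $y$ is feasible and $\tau\geq1$, then $\sigma\geq(h-2)(1-\tau/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_0$ be an extreme weight of $V$ with $a_0(y)=\tau$. It is a root of $H$ whose root space lies in $V$, so $\gamma(\check a_0)\in\{0,\pm1\}$ for all $\gamma$. By \eqref{eq:killing} and its polarisation, exactly $h-2$ weights have $\gamma(\check a_0)=1$, and the average of $\gamma(y)$ over them is $\tau/2$. This gives (1).

Let $v\in V_{\leq1}$ be regular semisimple. Its centraliser contains no nonzero nilpotent element, so $\ad v$ maps $V_{<-s-1}$ injectively to $\Gg_{<-s}$. Thus $c(s)\geq0$. If a simple root exceeded $1$ on $y$, then $V_{\leq1}$ would lie in a proper $\theta$-stable parabolic subalgebra. This gives (2). Finally $\sigma\geq\int_{\tau-1}^\infty c(s)\,ds=\sum_\gamma(\gamma(y)-\tau+1)_+$, which gives (3).
\end{proof}

The following statement is proved in Section \ref{subs:cases}.

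\begin{prop}\label{prop:cusp}
Let $r\geq5$, and let $y$ be feasible with $\tau\geq1$ and $\sigma<2$. Then the generic point of $V_{\leq1}$ is reducible over the function field $\Q(V_{\leq1})$.
\end{prop}

We first draw the consequence that we need. It plays the part of the $Q$-invariant of \cite{BSW1,Oller2}.

\begin{prop}\label{prop:Q}
Keep these hypotheses. Let $b$ be generic and $g\kappa_b\in\cB_y$, where $g\in H^\theta(F)$ is non-integral at every prime dividing a squarefree ideal $I$ prime to $N_0$. Then $NI\ll X^\sigma$.
\end{prop}
\begin{proof}
Write $\cH=V_{\leq1}$. There are only finitely many such spaces. Let $\cH^\circ$ be the open set of $v\in\cH$ for which
\begin{equation}\label{eq:matrix}
\Gg_{>0}\to V/\cH,\qquad\xi\mapsto[\xi,v],
\end{equation}
is surjective. The transpose of this map is $\ad v\colon V_{<-1}\to\Gg_{<0}$ up to sign, so $\cH^\circ$ contains all regular semisimple elements of $\cH$. Also $G\times\cH^\circ\to V$ is smooth.

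Proposition \ref{prop:cusp} gives a rational map $g_0\colon\cH\dashrightarrow H^\theta$ with $v=g_0(v)\kappa_{\pi(v)}$. We claim that it is regular on $\cH^\circ$. It is enough to check this at a point of codimension one. Let $R$ be the strictly henselian local ring at that point and $K$ its fraction field. By smoothness and Theorem \ref{theo:basics}(3), the point is regular in $V$, we have $\ord\Delta\leq1$ in $R$, and $v=g_1\kappa_{\pi(v)}$ for some $g_1\in H^\theta(R)$. So $g_1^{-1}g_0\in Z(K)$, where $Z$ is the stabiliser of $\kappa_{\pi(v)}$, a separated \'etale $R$-scheme.

If $\ord\Delta=0$, then $Z$ is finite. If $\ord\Delta=1$, inertia acts through a reflection $s_\alpha$, and $\#Z(K)=2^{r-1}$ by the computation in Corollary \ref{cor:generic}. The centraliser of the special fibre of $\kappa_{\pi(v)}$ is $\ker\alpha\times\G_a$, on which $\theta$ acts by inversion. So the special fibre of $Z$ also has $2^{r-1}$ points. In both cases $Z(K)=Z(R)$, which proves the claim.

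After enlarging $N_0$, the map $g_0$ is defined on $\cH^\circ$ over $\Z[1/N_0]$. Now let $v=g\kappa_b$. By Corollary \ref{cor:generic} we have $g=g_0(v)$. Hence every $\pp\mid I$ divides all the maximal minors of \eqref{eq:matrix}, one of which is nonzero. The entry indexed by $(a,\gamma)$ has size $O(X^{1-a(y)+\gamma(y)})$, so each maximal minor has size $O(X^\sigma)$.
\end{proof}

\subsection{Case-by-case analysis}\label{subs:cases}

Let $v$ be the generic point of $V_{\leq1}$, over $L=\Q(V_{\leq1})$. We assume that $y$ is feasible, that $\tau\geq1$ and that $v$ is not reducible, and we prove that $\sigma\geq2$. Note that $h\geq6$.

In types $A$ and $D$ we use the following criterion. Suppose that $v$ lies in the sum of a $\theta$-stable Borel subalgebra over $L$ and the root spaces of the negatives of its simple roots. By Theorem \ref{theo:basics}(1), its components in these root spaces are all nonzero. By Theorem \ref{theo:basics}(4), $v$ is then reducible.

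\subsubsection{$A_r$}

Let $y_1\geq\dots\geq y_h$ be the weights of $y$ in the standard representation, so that $y_{h+1-i}=-y_i$. Put $\beta_j=y_j-y_{j+1}\in[0,1]$ and $g=\lfloor(h-1)/2\rfloor$. Let $E_j$ be the span of the $j$ lowest weight vectors.

Suppose that $\beta_g+\beta_{g+1}>1$. Then $vE_g\subset E_{g+1}$. Redefine $E_{j-1}=E_j\cap v^{-1}E_j$ for $j\leq g$, in decreasing order. Each step lowers the dimension by exactly one, because $vE_j\subset E_{j+1}$ and $v$ preserves no nonzero isotropic subspace. We obtain a self-dual flag with $vE_j\subset E_{j+1}$ for all $j$, and the criterion makes $v$ reducible. Therefore $\beta_g+\beta_{g+1}\leq1$.

The weights of $\Gg$ are $y_i+y_j$ for $i<j$, and the nonzero weights of $V$ are among $y_i+y_j$ for $i\leq j$. Pairing $(i,j)$ in $V$ with $(i,j+1)$ in $\Gg$ gives
\[
\sigma=\sum_{1\leq i\leq j<h}m_{ij},\qquad m_{ij}=\min\bigl(1-\beta_j,(y_i+y_{j+1})_+\bigr)\geq0.
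\]
By its definition, $\sigma$ is concave on the dominant chamber. So it suffices to check the vertices of the polytope $0\leq\beta_j\leq1$, $\beta_g+\beta_{g+1}\leq1$, $\tau=2y_1\geq1$. Those with $\tau=1$ are covered by Lemma \ref{lemma:sigma}(1). At the others we have $y_1\geq1$ and $\beta_j\in\{0,1\}$ for $j<g$, and one of the following holds.
\begin{itemize}
\item $\beta_g=\beta_{g+1}=0$. Then $m_{1,g}=m_{1,g+1}=1$.
\item $h$ is odd and $\beta_g=\beta_{g+1}=1/2$. Then $g\geq3$, and $m_{1,g+1}=m_{i,g}=1/2$ for all $i\leq g$.
\item $h$ is even and $(\beta_g,\beta_{g+1})=(1,0)$. Then $m_{1,g+1}=m_{2,g+1}=1$.
\item $h$ is even and $(\beta_g,\beta_{g+1})=(0,1)$. Then $m_{1,g}=m_{2,g}=1$.
\end{itemize}
In each case $\sigma\geq2$.

\subsubsection{$D_r$}

Here $v$ is a skew-adjoint operator on $U_1\oplus U_2$ that exchanges the two summands. It preserves no nonzero graded isotropic subspace. Let $t_1\geq\dots\geq t_r$ and $s_1\geq\dots\geq s_r$ be the weights of $y$ on $U_1$ and $U_2$. Put $k=\lfloor r/2\rfloor$ and
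\[
M_i=\max(t_i,s_i),\qquad m_i=\min(t_i,s_i),\qquad\tau_i=t_i+s_i,
\]
so that $\tau=\tau_1$. Let $E_{i,j}$ be the span of the $i$ lowest weight vectors of $U_1$ and the $j$ lowest of $U_2$.

If $t_i>s_i+1$ with $i\leq k$, then $vE_{i,0}\subset E_{0,i-1}$, so $v$ kills an isotropic vector of $U_1$. If $m_i>M_{i+1}+1$ with $i<k$, then $v$ preserves $E_{i,i}$. If $r$ is even and $\tau_k>1$, then $v$ preserves $E_{k,k}$. Hence
\begin{equation}\label{eq:D1}
M_i\leq m_i+1\ \ (i\leq k),\qquad m_i\leq M_{i+1}+1\ \ (i<k),\qquad\tau_k\leq1\ \ (r\text{ even}).
\end{equation}

Suppose that there are graded isotropic subspaces $E'\subset E$ of dimensions $r-2$ and $r-1$ with $vE'\subset E$. Descending as in type $A$ gives a flag to which the criterion applies, so this cannot happen. If $r$ is odd and $t_k>1$, take $E=E_{k,k}$. Then $vE_{k,0}\subset E$, and $vE_{0,k}$ lies in the orthogonal complement of $E_{k,0}$ in $U_1$, so $E'$ exists. If $r$ is even and $\tau_{k-1}>3$, then \eqref{eq:D1} gives $m_{k-1}>1$ and, up to symmetry, $t_{k-1}>s_k+1$. We can then take $E'=E_{k-1,k-1}$ and $E=E_{k,k-1}$. Therefore
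\begin{equation}\label{eq:D2}
M_k\leq1,\qquad\tau_{k-1}\leq3\ \ (r\text{ even}).
\end{equation}
By descending induction, \eqref{eq:D1} and \eqref{eq:D2} imply
\begin{equation}\label{eq:D3}
M_i\leq r-2i,\qquad\tau_i\leq2(r-2i)-1\qquad(1\leq i<k).
\end{equation}

We have $\sigma=\sum_{i<j}\bigl((t_i+t_j)_++(s_i+s_j)_+\bigr)-\sum_{i,j}(t_i+s_j-1)_+$. The terms involving the index $1$ or $r$ add up to
\[
R=\sum_{1<j<r}P_j-(\tau-1)_+,\qquad P_j=\min(2,\ 1+t_1+s_j,\ 1+s_1+t_j,\ \tau+\tau_j)\geq0.
\]
The other terms give the same expression in rank $r-2$, for weights that still satisfy \eqref{eq:D1} and \eqref{eq:D2}. In ranks $1$ and $2$ the expression is zero. So it suffices to show, from these inequalities alone, that $R\geq0$ for $r\geq3$, and that $R\geq2$ if $r\geq5$ and $\tau\geq1$.

We may assume $\tau\geq1$. Put $\mu=(\tau+1)/2$, so that $\mu\leq1+m_1$ and $\mu\leq\tau$. For $2\leq j\leq\lceil r/2\rceil$ we have $P_j\geq\min(2,\mu)$. If $\mu\leq2$, which is automatic for $r=3,4$, we get $R\geq(\lceil r/2\rceil-3)\mu+2$. This is enough.

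Otherwise $2<\mu\leq r-2$. By \eqref{eq:D2} and \eqref{eq:D3},
\[
P_{r+1-i}\geq\min\bigl(2,(\mu-r+2i)_+\bigr)\quad(2\leq i<k),\qquad P_{r+1-k}\geq\min(2,\mu-1).
\]
For odd $r$ these bounds add up to $\mu-1$, which gives $R\geq r-\mu\geq2$. For even $r$ they add up to $\mu-2+\min(2,\mu-1)$, which gives $R\geq\min(r-\mu,r-3)\geq2$.

\subsubsection{$E_7$ and $E_8$}

We begin with two results that also hold for $E_6$. Let $\omega_i$ be the fundamental weights in Bourbaki's numbering, $\rho$ their sum, and $\tilde\alpha$ the highest root. We identify weights with coweights. The first result is a variant of Kempf's optimisation argument \cite{Kempf}.

\begin{lemma}\label{lemma:kempf}
We have $\langle\omega_i,y\rangle\leq\langle\omega_i,\rho-\omega_4\rangle$ for all $i$.
\end{lemma}
\begin{proof}
Let $\cK$ be the set of $y'$ whose space $V_{\leq1}$ contains a $G(L)$-conjugate of $v$. It is a finite union of compact rational polytopes, and $y\in\cK$. The largest eigenvalue of $y'$ in the $i$-th fundamental representation is a convex function of $y'$. So it suffices to bound it at an extreme point $y'$ of the convex hull of $\cK$.

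Let $e$ be the weight one part, for $y'$, of a suitable conjugate of $v$. It is nonzero, since $y'$ is not an interior point. By the graded Jacobson--Morozov theorem, $e$ lies in a normal triple $(e,2y'',f)$ with $y''$ commuting with $y'$. After conjugating by an $L$-point of the centraliser of $y'$, we may assume $y''\in X_*(T)\otimes\Q$. Then $y'-y''$ kills $e$, so $y'\pm\lambda(y'-y'')\in\cK$ for small $\lambda$. Hence $y'=y''$.

Since $v$ is not reducible, Theorem \ref{theo:basics}(4) shows that $e$ is not regular. It therefore lies in the closure of the subregular orbit, which has neutral element $2(\rho-\omega_4)$; see \cite{CM}. In any representation, the largest eigenvalue of $2y'$ is the largest $j$ with $e^j\neq0$. This cannot increase under specialisation.
\end{proof}

Put $z=\rho-y$, which is dominant by Lemma \ref{lemma:sigma}(2), and $\eta=\tilde\alpha(y)\geq\tau\geq1$. Lemma \ref{lemma:kempf} gives $\eta\leq8,13,23$ in types $E_6,E_7,E_8$. From \eqref{eq:killing} and the formula $2\langle\rho,y\rangle=\sum\gamma(y)_++\sum a(y)_+$, we get the second result:
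\[
2\langle y,z\rangle=\int_0^\infty(2s+1)c(s)\,ds+S,\qquad S=\sum_{0<a(y)<1}a(y)(1-a(y)).
\]
The space $V$ has $20$, $35$, $64$ positive weights in the three types, so $S\leq5$, $35/4$, $16$.

Suppose for a contradiction that $\sigma<2$. Since $c\geq0$, and $c(s)=0$ for $s\geq\eta$, we obtain
\begin{equation}\label{eq:E1}
2\langle y,z\rangle<4\eta+2+S.
\end{equation}
The vector $y$ is fixed by $\theta$, so the longest element of $W$ sends it to $-y$. Hence $\langle y+s_{\tilde\alpha}y,z\rangle\geq0$, which says that $2\langle y,z\rangle\geq\eta(h-1-\eta)$. Thus
\begin{equation}\label{eq:E2}
\eta(h-5-\eta)<2+S.
\end{equation}
In type $E_8$ this is impossible for $1\leq\eta\leq23$.

In type $E_7$ it forces $\eta>12$. As $y$ is dominant, Lemma \ref{lemma:kempf} gives $\langle y,z\rangle\geq\langle y,\omega_4\rangle$. We have $\omega_4=3\tilde\alpha-2\alpha_1-\alpha_3$, so $2\langle y,z\rangle\geq6\eta-6$. This contradicts \eqref{eq:E1}.

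\subsubsection{$E_6$}

We still suppose $\sigma<2$. The restricted roots form a system of type $F_4$, with simple roots $\beta_1,\beta_2$ long and $\beta_3,\beta_4$ short. We write $n_1n_2n_3n_4$ for $\sum n_i\beta_i$, so that $\tilde\alpha=2342$. Short roots occur in both $\Gg$ and $V$. A long root occurs in exactly one of them, according to the sign $\epsilon_1^{n_1}\epsilon_2^{n_2}$ by which $\theta$ acts. The signs $\epsilon_1,\epsilon_2$ are not both $+$.

Lemma \ref{lemma:sigma}(3) gives $\eta\geq\tau>8/5$, and then \eqref{eq:E2} gives $\eta>5$. The short roots $1221,1231,1232$ take values at least $\eta/2$ on $y$, and the highest weight of $V$ takes the value $\tau\geq1$. So $S\leq4$, and \eqref{eq:E2} gives $\eta>6$. With $z_i=1-\beta_i(y)\in[0,1]$, we have shown that
\[
3\leq\tilde\alpha(z)=2z_1+3z_2+4z_3+2z_4<5.
\]
In particular $z_1+z_2+z_3\leq2$ and $z_2+z_3+z_4\leq2$. So the only positive roots that can take a value below $1$ on $y$ are $1000$, $0100$, $0010$, $0001$, $1100$, $0110$, $0120$ and $0011$.

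Now $\sigma=20-\ell(y)-d$, where $\ell=\sum_{a>0}a-\sum_{\gamma>0}\gamma$ and $d=\sum_{a>0}(1-a(y))_+$. Each term of $d$ is at most $z_i$ for any $i$ in the support of $a$. The long positive roots are
\[
1000,\ 0100,\ 1100,\ 0120,\ 1120,\ 1220,\ 0122,\ 1122,\ 1222,\ 1242,\ 1342,\ 2342.
\]
If $\epsilon_2=-$, we find $\ell=2684$ for either value of $\epsilon_1$. Exactly one of $1000$, $1100$ occurs in $V$, so $d\leq z_1+2z_2+2z_3+2z_4$. Hence
\[
\sigma\geq z_1+4z_2+6z_3+2z_4\geq\tilde\alpha(z)-z_1\geq2.
\]
If $\epsilon_2=+$, then $\ell=6684$, and $0100$, $0120$ do not occur in $V$. By feasibility, some weight of $V$ with $n_2>0$ has $a(y)\leq1$. So $z_1+z_2\geq1$ or $z_2+z_3\geq1$. In the first case,
\[
d\leq z_1+(z_1+z_2-1)+2z_3+2z_4,\qquad\sigma\geq\tilde\alpha(z)+2(z_1+z_2)-3\geq2.
\]
If only the second inequality holds, then
\[
d\leq z_1+z_3+(z_2+z_3-1)+2z_4,\qquad\sigma\geq\tilde\alpha(z)+2(z_2+z_3)-3\geq2.
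\]
Each case is a contradiction. This completes the proof of Proposition \ref{prop:cusp}.\qed

\section{Counting weakly divisible discriminants}\label{section:Counting}

\begin{theorem}\label{theo:weak}
The number of $b\in B_X$ such that $I^2$ weakly divides $\Delta(b)\neq0$, for some squarefree $I$ prime to $N_0$ with $NI>X^{h-\delta}$, is $O(X^{D-\delta+\eps})$.
\end{theorem}

By Corollary \ref{cor:generic} and \eqref{eq:hyper}, we may assume that $b$ is generic and avoids any fixed hypersurface.

\subsection{Rank at least five}

By Lemma \ref{lemma:fold}, Proposition \ref{prop:det} applies to $Y\to V$ with $s=4$, for some rational subspace $U$ and polynomial $R$. Its conclusion then holds for $gU$ and $R\circ g^{-1}$, for every $g\in G(\Q)$. The common zero set of these polynomials is proper, $G$-stable, and defined by finitely many of them. By Theorem \ref{theo:basics}(2), its regular semisimple points lie over a hypersurface of $B$, which we discard. Hence a cube of side $Q\geq1$, made up of points of size $X^{O(1)}$, contains $O(Q^{D-2}X^\eps)$ of our vectors $g\kappa_b$.

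Fix one of the $y$ in Proposition \ref{prop:orbits}. If $\tau\leq1$, we cover $\cB_y$ by $O(X^D/Q^D)$ cubes of side $Q=X^{1-\tau}$. The number of $b$ attached to $y$ is then
\[
\ll X^{D+\eps}Q^{-2}X^{-\sigma}\ll X^{D-2+\eps},
\]
since $\sigma\geq2\tau$ by Lemma \ref{lemma:sigma}(1). If $\tau>1$ and $\sigma\geq2$, the bound $O(X^{D-\sigma})$ suffices. If $\tau>1$ and $\sigma<2$, Proposition \ref{prop:Q} gives $NI\ll X^2$. This is impossible for large $X$, as $NI>X^4$. Theorem \ref{theo:weak} follows for $r\geq5$.

\subsection{Small rank}

Suppose that $I^2$ weakly divides the discriminant of a monic polynomial $f\in\oO_F[t]$. Then $f\in\fJ^2$ for an ideal $\fJ=(I,t-x)$ with $x\in\oO_F/I$; see \cite[\S2]{BSW1}. In other words, $f(x)\in I^2$ and $f'(x)\in I$.

We shall use successive minima of $\oO_F$-lattices, defined by linear independence over $F$ and measured by size. By Minkowski's theorem over $\Z$, their product is comparable to the covolume. If they are $\lambda_i$, the number of vectors of size at most $Q$ is $\asymp\prod(1+Q/\lambda_i)$.

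\begin{lemma}\label{lemma:lattice}
Let $k\geq3$ and $Z\leq M\leq Z^{O(1)}$. Consider the pairs $(\fJ,c)$ with $I$ squarefree, $NI\sim M$, and $c=c_0+c_1t+c_2t^2\in\fJ^2$ with $c_j$ of size $O(Z^{k-j})$. Their number is $O(Z^\eps(Z^{3k-3}/M+M^2))$.
\end{lemma}
\begin{proof}
Give $c_jt^j$ the size of $c_j$ multiplied by $Z^j$. Let $\ell_1,\ell_2$ realise the minima $L\leq L'$ of the lattice of linear polynomials in $\fJ$. Then $LL'\asymp MZ$ and $L\geq Z$. The polynomials of degree at most $2$ in $\fJ^2$ form a lattice of covolume $\asymp(MZ)^3$, which contains $\ell_1^2,\ell_1\ell_2,\ell_2^2$. Its minima are therefore $\asymp L^2,LL',L'^2$.

For $L$ in a dyadic range there are $O(L^2/Z)$ choices of $\ell_1$. Given $\ell_1$ and $I$, the number of $x$ is at most the norm of the greatest common divisor of $I$ and the coefficients of $\ell_1$. So each $\ell_1$ lies in $O(MZ^\eps)$ ideals $\fJ$. This range contributes
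\[
\ll Z^\eps\,\frac{ML^2}{Z}\Bigl(1+\frac{Z^k}{L^2}\Bigr)\Bigl(1+\frac{Z^{k-1}}M\Bigr)\Bigl(1+\frac{Z^{k-2}L^2}{M^2}\Bigr).
\]
This increases with $L$, and $L^2\ll MZ$. So it is $O(Z^\eps M^2(1+Z^{k-1}/M)^3)$.
\end{proof}

Let $P_k(Z,M)$ count the monic $f\in\oO_F[t]$ of degree $k$, trace zero and Galois group $S_k$, whose roots have size $O(Z)$ and which lie in some $\fJ^2$ with $I$ squarefree and $NI\sim M$. For $k\geq4$, fix all but the last three coefficients. The polynomials in a given $\fJ^2$ then differ by polynomials $c$ as in Lemma \ref{lemma:lattice}. For $M\geq Z$ we get
\begin{equation}\label{eq:lattice}
P_4(Z,M)\ll Z^\eps(Z^9/M+M^2),\qquad P_5(Z,M)\ll Z^\eps(Z^{14}/M+Z^2M^2).
\end{equation}

\begin{lemma}\label{lemma:fields}
Put $E=Z^{k(k-1)}/M^2$. For $k=3,4,5$ we have $P_k(Z,M)\ll Z^{k-1}E^{1-1/k}$. Moreover,
\[
P_4(Z,M)\ll ZE+Z^2E^{3/4}+Z^3E^{1/2}.
\]
\end{lemma}
\begin{proof}
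The order $\oO_F[t]/(f)$ is non-maximal at each $\pp\mid I$. So the relative discriminant of $K=F[t]/(f)$ has norm $d\ll E$. By \cite[Theorem 1]{BSW3}, for $k\leq5$ there are $O(E')$ extensions of $F$ of degree $k$ and group $S_k$ with $d\leq E'$.

Let $\lambda_1\leq\dots\leq\lambda_{k-1}$ be the minima of the trace zero part of $\oO_K$, realised by $\alpha_1,\dots,\alpha_{k-1}$. Their product is $\asymp d^{1/2}$. Since $\alpha_1$ generates $K$, we have $\lambda_1^{k(k-1)}\gg d$. So $K$ contains $O(Z^{k-1}d^{-1/k})$ nonzero trace zero integers of size $O(Z)$, which gives the first bound.

For $k=4$ we argue as in \cite{BSTTTZ}. The span of $1,\alpha_1,\alpha_2$ is not stable under multiplication by $\alpha_1$, so $\lambda_3\ll\lambda_1\lambda_2$. Hence $\lambda_1\lambda_2\gg d^{1/4}$, and $K$ contains $O(Z+Z^2d^{-1/4}+Z^3d^{-1/2})$ such integers.
\end{proof}

Using \eqref{eq:lattice} for $M\leq Z^{13/4}$ and Lemma \ref{lemma:fields} for larger $M$, we find
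\begin{equation}\label{eq:quartic}
P_4(Z,M)\ll Z^\eps(Z^9/M+Z^{13/2})\qquad(M\geq Z).
\end{equation}
We now prove Theorem \ref{theo:weak} in the remaining types, taking $NI\sim M$ in dyadic ranges. In type $A_{k-1}$, the quantity to bound is $P_k(X,M)$.

\emph{Type $A_2$.} Here $M\geq X^2$, and Lemma \ref{lemma:fields} gives $O(X^{10/3})$, while $D-\delta=4$.

\emph{Type $A_3$.} Here $M\geq X^2$, and \eqref{eq:quartic} gives $O(X^{7+\eps})$.

\emph{Type $A_4$.} Here $M\geq X^3$. We get $O(X^{12+\eps})$ from \eqref{eq:lattice} if $M\leq X^5$, and from Lemma \ref{lemma:fields} otherwise.

\emph{Type $D_4$.} Put $Z=X^2$. We have $M\geq Z^2$ and need the bound $O(Z^{7+\eps})$. The curves are $y(xy+q)=x^3+p_2x^2+p_4x+p_6$. Multiply by $x$, complete the square, and rescale the coordinates by powers of $2$. Then $\Delta$ is a constant multiple of the discriminant of
\[
f_b(t)=t^4+4p_2t^3+p_4t^2+p_6t+q^2,
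\]
which has group $S_4$ for generic $b$. We may assume $q\neq0$.

Suppose $M\geq Z^{5/2}$. Write $f_b(t)=f(t+p_2)$, so that $f$ has trace zero and $f(p_2)=q^2$. The map $b\mapsto(f,p_2)$ is a double cover of $\A^4$. It has a $1$-fold where $q=0\neq f'(p_2)$, and the $p_2$-axis is complementary there. By Proposition \ref{prop:det}, outside a hypersurface each $f$ comes from $O(Z^{1/2+\eps})$ values of $b$. We conclude by \eqref{eq:quartic}.

Suppose $M\leq Z^{5/2}$, and let $I_0=I+(x)$. Then $I_0$ divides $q$ and $p_6$. If $NI_0\geq Z$, there are $O(Z^{2+\eps})$ choices of $(q,I_0)$, $O(Z^2)$ of $p_6$, and $O(Z^3)$ of $(p_2,p_4)$. Otherwise we replace $I$ by $I/I_0$, which has norm between $Z$ and $2Z^{5/2}$. Now $t$ is a unit modulo $\fJ^2$. For fixed $q$, two polynomials $f_b\in\fJ^2$ thus differ by $t\,c(t)$ with $c\in\fJ^2$. Lemma \ref{lemma:lattice} with $k=3$ gives $O(Z^{5+\eps})$ polynomials for each of the $O(Z^2)$ values of $q$. This completes the proof of Theorem \ref{theo:weak}.\qed

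\section{Proof of the main results}\label{section:final}

\subsection{Tail estimates}

\begin{proof}[Proof of Theorem \ref{theo:tail}]
Each $b$ is counted $O(X^\eps)$ times, and we may assume that $I$ is prime to $N_0$. Let $R(b')$ be the discriminant of $\Delta$ as a polynomial in $b_r$. By \eqref{eq:hyper}, we may assume $R(b')\neq0$. Write $I=I_1I_2$, where $I_1$ divides $R(b')$ and $I_2$ is prime to it. Then $I_2^2$ weakly divides $\Delta(b)$, so Theorem \ref{theo:weak} deals with $NI_2>X^{h-\delta}$.

In the remaining range, fix $b'$, $I_1$ and $I_2$. Then $b_r$ lies in $O(X^\eps)$ classes modulo $I_1I_2^2$. There are $O(X^\eps)$ choices of $I_1$ for each $b'$, and
\[
X^{D-h}\sum_{M/NI_1<NI_2\leq X^{h-\delta}}\Bigl(1+\frac{X^h}{NI_1\,(NI_2)^2}\Bigr)\ll X^{D-\delta}+\frac{X^D}M.\qedhere
\]
\end{proof}

\subsection{A squarefree sieve}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For the asymptotic formula, we leave type $A_2$ over $\Q$ to Appendix \ref{app}. In all other cases $\delta\geq2/n$ and $h\geq4/n$.

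Let $\fa$ run through integral representatives of the class group, all dividing $N_0$. Each nonzero point of $\G_m(F)\backslash B(F)$ has a representative with $I_b=\fa^{-1}$ for exactly one $\fa$, and it is unique up to units. It lies in the lattice $\prod\fa^{d_i}$. An element of this lattice is such a representative and has squarefree discriminant if and only if the ideal $\Delta(b)\fa^{-rh}$ is squarefree.

Choose a semialgebraic fundamental domain for the units modulo torsion, defined in terms of the ratios of the local heights. For instance, minimise the sum of the local heights and break ties lexicographically. The points of height less than $X$ then fill a region $\cR_X=X^{1/n}\cdot\cR$, where $\cR$ is bounded and semialgebraic. Off the coordinate hyperplanes, which are negligible by \eqref{eq:hyper}, all orbits have the same number of representatives in $\cR_X$.

Normalise volumes so that the lattice has covolume $1$. Let $\lambda_\pp$ be the measure of $\{b\in B(\oO_\pp)\mid\pp^2\nmid\Delta(b)\}$. For squarefree $I$, put $\rho_I=\prod_{\pp\mid I}(1-\lambda_\pp)\ll(NI)^{-2+\eps}$. Let $N_I$ count the lattice points of $\cR_X$ with $I^2\mid\Delta(b)\fa^{-rh}$. Take $NI\leq M:=X^{2/n}$.

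For fixed $b'$, the admissible $b_r$ form some number $\nu(b')$ of classes modulo $I^2\fa^h$. This number depends only on $b'$ modulo $J\prod_{i<r}\fa^{d_i}$, where $J=I\,(I+(N_0))$. Indeed, for $\pp\nmid N_0$, a simple root of $\Delta(b',\cdot)$ modulo $\pp$ lifts uniquely. A multiple root is a singular point of $\Delta=0$ by Lemma \ref{lemma:transverse}, and there $\Delta(b)\bmod\pp^2$ depends only on $b\bmod\pp$. The mean value of $\nu$ is $\rho_I(NI)^2$.

We apply Davenport's lemma \cite{Davenport} twice. Let $\cR_X(b')$ be the fibre of $\cR_X$ over $b'$. Since $(NI)^2\leq X^h$, the number of admissible $b_r$ in it is
\[
\nu(b')\Bigl(\frac{\vol\cR_X(b')}{(NI)^2}+O\Bigl(\Bigl(\frac{X^h}{(NI)^2}\Bigr)^{1-1/n}\Bigr)\Bigr).
\]
To sum the main term over $b'$, write the volume as an integral over $b_r$, and count the $b'$ in each slice class by class. As $NJ\ll X^2$, the error in this count is $O((NI/X^2)^{1/n})$ times its trivial bound. Thus
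\[
N_I=\rho_I\vol(\cR)X^D+O\bigl(X^{D-h/n}(NI)^{-2+2/n+\eps}+X^{D-2/n}(NI)^{-2+1/n+\eps}\bigr).
\]
The sum of these errors over $NI\leq M$ is $O(X^{D-2/n+\eps})$.

We now use inclusion--exclusion. The ideals with $NI>M$ are handled by Theorem \ref{theo:tail}, and the points with $\Delta(b)=0$ contribute $O(X^{D-h}M)$ to $\sum_{NI\leq M}N_I$. The number of lattice points of $\cR_X$ with $\Delta(b)\fa^{-rh}$ squarefree is therefore
\[
\vol(\cR)\prod_\pp\lambda_\pp\,X^D+O(X^{D-2/n+\eps}).
\]
The number with $I_b=\fa^{-1}$ is asymptotic to $\vol(\cR)X^D/\zeta_F(D)$, and $\lambda_\pp=(1-N\pp^{-D})\rho(\cD_\pp)$. Summing over $\fa$ gives the stated formula.

Finally, let $F=\Q$, with type $A_2$ allowed. Run the same argument, with $M$ a small power of $X$, on the part of $\cR$ where $|b_i|^{1/d_i}\leq|b_1|^{1/2}$ for all $i$. It shows that $\gg X^D$ of the points being counted have height $|b_1|^{1/2}$. These heights take at most $X^2$ values. So the counting function has a jump of size $\gg X^{D-2}$ at some point below $X$. The main term is continuous, so the error is not $o(X^{D-2})$.
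\end{proof}

\begin{obs}\label{obs:smooth}
Let $r\geq3$, and replace the indicator function of $\cR$ by a smooth function of compact support. For $NI\leq X^{2-\eps}$, Poisson summation can replace both uses of Davenport's lemma, with negligible error. Taking $M=X^{2-\eps}$, the weighted count has error $O(X^{D-2+\eps})$ over every number field.
\end{obs}

\appendix
\section{Elliptic curves over $\Q$}\label{app}

Here $\Delta=4a^3+27b^2$ up to sign, with $|a|<X^2$ and $|b|<X^3$. For squarefree $m$, let $N_m$ count the pairs with $m^2\mid\Delta$, and let $\rho_m\ll m^{-2+\eps}$ be their density. There are $O(X)$ pairs with $\Delta=0$. If $m>X^2$ and $m^2\mid\Delta\neq0$, then the squarefree part of $\Delta$ is $O(X^2)$. So the error term $O(X^{3+\eps})$ follows by inclusion--exclusion from the next two lemmas. The use of reciprocity between two Poisson summations is due to Baier and Browning \cite{BB}. We write $e(x)=e^{2\pi ix}$.

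\begin{lemma}
For $m\leq X^2$ we have $N_m=4\rho_mX^5+O(X^{3+\eps}/m)$.
\end{lemma}
\begin{proof}
Bound the indicator function of the box from above and below by products $w_1(a)w_2(b)$, where the $w_i$ are indicator functions of intervals smoothed at the scales $m$ and $mX$. Their integrals are $4X^5+O(mX^3)$, which is accurate enough. For every $A$,
\[
\hat w_1(\xi)\ll\min(X^2,|\xi|^{-1})(1+m|\xi|)^{-A},\qquad\hat w_2(\xi)\ll X^3(1+mX|\xi|)^{-A}.
\]
By Poisson summation, we must bound
\[
\frac1{m^4}\sum_{(l,k)\neq(0,0)}\hat w_1\Bigl(\frac l{m^2}\Bigr)\hat w_2\Bigl(\frac k{m^2}\Bigr)S_m(l,k),\qquad S_m(l,k)=\sum_{\substack{a,b\bmod m^2\\m^2\mid\Delta}}e\Bigl(\frac{la+kb}{m^2}\Bigr).
\]
For a prime $p\geq5$, the solutions modulo $p^2$ are the pairs divisible by $p$ and the pairs $(-3x^2,2x^3)$ with $x$ a unit. For $p=2,3$, the condition $p^2\mid\Delta$ depends only on $(a,b)\bmod p$. It follows that $S_p(l,k)\ll p^2$ if $p$ divides $l$ and $k$, that $S_p(l,k)=p\,e(-l^3\bar k^2/p^2)$ if $p\nmid6lk$, and that $S_p(l,k)=0$ otherwise.

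The terms with $k=0$ have $m\mid l$ and contribute $O(X^{3+\eps}/m)$. We may now assume $0<|k|\leq X^\eps m/X$. Put $g=(m,k)$, $m=gm'$, $k=gk'$ and $q=gk'^2$. The sum $S_m$ vanishes unless $(m',6)=1$ and $l=gl'$ with $(l',m')=1$. In that case the Chinese remainder theorem and reciprocity give
\[
S_m(l,k)=m'\,\psi(l')\,e\Bigl(\frac{l'^3\,\overline{m'}^{\,2}}q\Bigr)\,e\Bigl(-\frac{l'^3}{qm'^2}\Bigr),
\]
where $\psi\ll g^{2+\eps}$ has period $g$. Remove the coprimality condition by M\"obius inversion, writing $l'=fu$ with $f\mid m'$. The sum over $u$ is $m'\sum_u\chi(u)\Phi(u)$, where
\[
\chi(u)=\psi(fu)\,e\Bigl(\frac{f^3u^3\,\overline{m'}^{\,2}}q\Bigr),\qquad\Phi(u)=\hat w_1\Bigl(\frac{gfu}{m^2}\Bigr)\,e\Bigl(-\frac{f^3u^3}{qm'^2}\Bigr).
\]
The function $\chi$ has period $q$. So $\sum_u\chi(u)\Phi(u)=\sum_j\hat\chi(j)\hat\Phi(j/q)$, where $\hat\chi(j)$ is the mean of $\chi(u)e(ju/q)$.

Average over shifts of $u$ by multiples of $gk'$. This shows that only the $u$ satisfying a congruence $3cu^2\equiv j\pmod{k'}$ contribute to $\hat\chi(j)$, for a fixed unit $c$. Hence $\hat\chi(j)\ll X^\eps g^2s(k')/|k'|$, where $s(k')^2$ is the largest square dividing $k'$.

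Next, $\|\Phi\|_1\ll X^\eps m^2/(gf)$, and $\Phi$ and its derivatives are negligible for $|u|>X^\eps m'/f$. Since $gq=k^2\leq X^{2\eps}m^2/X^2$ and $m\leq X^2$, we have $gfX^2/m^2\leq X^{2\eps}f/q$ and $q\leq X^{2\eps}m'$. It follows that $\Phi^{(i)}\ll_iX^2(X^{3\eps}f/q)^i$. Thus $\hat\Phi(j/q)$ is negligible unless $|j|\leq X^{4\eps}f$.

Altogether, each choice of $g,f,k'$ contributes
\[
\ll X^{O(\eps)}\cdot\frac{X^3}{m^4}\cdot m'\cdot f\cdot\frac{g^2s(k')}{|k'|}\cdot\frac{m^2}{gf}=\frac{X^{3+O(\eps)}}m\cdot\frac{s(k')}{|k'|}.
\]
The sum of $s(k')/|k'|$ over our range is $O(\log^2X)$, and $g$ and $f$ divide $m$.
\end{proof}

\begin{lemma}
There are $O(X^{3+\eps})$ pairs with $\Delta=dq^2\neq0$, where $d$ is squarefree and $|d|\ll X^2$.
\end{lemma}
\begin{proof}
We may assume $a\neq0$. The element $\beta=9b+q\sqrt{3d}$ has norm $-12a^3$ and determines $(a,b)$. If $d=3$, the divisor bound gives $O(X^{2+\eps})$ pairs. Otherwise let $K=\Q(\sqrt{3d})$. We can write
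\[
(\beta)=\fe\,\fc^3\fd^2\bar\fd,\qquad N(\fc\fd)\ll X^2.
\]
Here $\fe$ divides a fixed power of $6$, and $\fd$ is a product of split primes and has squarefree norm.

Assume first that $\fc$ is not divisible by a rational integer greater than $1$. Fix $\fe$, and put the absolute values of the two conjugates of $\beta$ in dyadic ranges. Do the same with $N\fc\sim C$ and $N\fd\sim Q$. We use the fact that a symmetric convex region of area $A$ contains $O(1+A/\Delta_0)$ primitive points of a lattice of covolume $\Delta_0$.

If $Q\leq C$, fix $\fd$. Then $\beta$ lies in $O(h_3(K))$ classes modulo cubes, where $h_3(K)$ is the order of the $3$-torsion of the class group. Let $\beta_0$ be one of our elements, with ideal $\fc_0$. The others in its class are $\beta_0\xi^3$, with $\xi$ a bounded primitive point of $\fc_0^{-1}$. There are $O(1+C/\sqrt{|d|})$ of these.

If $C\leq Q$, fix $\fc$. The element $\beta/N\fd$ determines $\beta$. It is a primitive point of $\fe\fc^3$ in a region of area $O(QC^3)$, so there are $O(1+Q/\sqrt{|d|})$ choices.

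In both cases the total is $O(X^\eps h_3(K)(X+X^2/\sqrt{|d|}))$. If $t$ is the largest rational integer dividing $\fc$, the same argument applies to $\beta/t^3$ with $X/t$ in place of $X$. Summing over $t\ll X$ leaves the bound unchanged. Finally, the mean value of $h_3(K)$ is bounded by \cite{DH}, so the sum over $|d|\ll X^2$ is $O(X^{3+\eps})$.
\end{proof}

\end{document}
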